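\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}

\title{The sharp range of existence for standing pulses\\ in a skew-gradient system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study standing pulses of an activator-inhibitor system of FitzHugh-Nagumo type with a linear or cubic inhibitor term. In the cubic case Choi and Lee found a pulse when the threshold $\beta$ lies in $(1/3,1/2)$ and both the decay rate $\gamma$ and the activator diffusivity $d$ are small. We show that for every $\beta\in(0,1/2)$ and every $\gamma>0$ there is a critical value $d^*$ such that a pulse with a single hump exists for $d<d^*$ and does not exist for $d>d^*$. This value has a positive lower bound independent of $\gamma$, and it is infinite exactly when $\gamma$ exceeds the Maxwell value. Below the Maxwell value there are at least two pulses for each $d<d^*$, and one pulse is spectrally stable if the inhibitor is fast enough. For $1/2\le\beta\le2$ there is no pulse at all. The proof rests on a monotonicity property of the unstable manifold and uses no small parameter.
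\end{abstract}

\section{Introduction}

A standing pulse is among the simplest patterns that an excitable medium can sustain. An activator builds up in a bounded region, an inhibitor spreads beyond that region and stops its growth, and far away the medium stays at rest. This balance is easiest to arrange when the activator diffuses very slowly, and many existence proofs are set in that limit. They do not tell how far the pulse persists as the diffusivity grows.

We address this question for the system
\begin{equation}\label{pde}
\begin{cases}
u_t=du_{xx}+f(u)-v,\\
\tau v_t=v_{xx}-g(v)+u,
\end{cases}
\qquad f(u)=u(1-u)(u-\beta),\quad g(v)=\gamma v+\nu v^3,
\end{equation}
on the real line, where $d,\tau,\beta,\gamma>0$ and $0\le\nu\le1$. It has a skew-gradient structure in the sense of \citet{Ya}, with potential
\[
V(u,v)=F(u)+uv-G(v),\qquad F(u)=-\int_0^uf,\quad G(v)=\int_0^vg .
\]
A \emph{standing pulse} is a nonzero solution of
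\begin{equation}\label{ode}
\begin{cases}
du''+f(u)-v=0,\\
v''-g(v)+u=0,
\end{cases}
\end{equation}
that tends to $(0,0)$ as $|x|\to\infty$. The origin is hyperbolic, so the decay is exponential.

For $\nu=0$ these are the FitzHugh-Nagumo equations. Pulses for small $d$ were obtained by \citet{EHT}, by \citet{Do} for a class of excitable systems, and variationally by \citet{CC}. For large $\gamma$ there are existence results of \citet{KT} and, in $\R^N$, of \citet{KM} and \citet{RS}; see also \citet{CT}.

The case $\nu=1$ was taken up by \citet{CL}, whose work is our starting point. By minimizing a nonlocal functional $J$ under constraints, they found an even pulse when
\[
\tfrac13<\beta<\tfrac12,\qquad
0<\gamma<\gamma_1=\min\Big\{\frac{3\beta^2}{1-2\beta}-1,\ 2(\beta+F(\beta))-\frac12\Big\},\qquad d<d_1(\gamma).
\]
Here $\gamma_1<0.54$, and $d_1(\gamma)\to0$ as $\gamma\to0$. Criteria for the stability and instability of such pulses were given later by \citet{LXY}. We know of no result, even for $\nu=0$, that identifies the set of $d$ for which a pulse exists as an interval.

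We single out the pulses with one hump.

\begin{defn}\label{simple}
A standing pulse is \emph{simple} if the set $\{u>0\}$ has a component $I$, possibly unbounded, and there is a point $x_c\in I$ such that
\begin{enumerate}[(a)]
\item on $\bar I$ we have $v>0$, with $v'>0$ for $x<x_c$ and $v'<0$ for $x>x_c$;
\item starting from a finite endpoint of $I$ and moving away from $I$, the zeros of $u,u',v,v'$ are simple and distinct and occur in this cyclic order. The sequence of zeros may terminate.
\end{enumerate}
\end{defn}

Condition (b) describes the behavior of decaying solutions of the linearized system, and it allows oscillating tails. The pulses of Choi and Lee are simple (Remark~\ref{CLsimple}).

For $0<\beta<1/2$ let the \emph{Maxwell value} $\gamma^*$ be the largest $\gamma$ for which $W(u):=\max_vV(u,v)$ is nonnegative on $\R$. We shall see that
\begin{equation}\label{gstar}
\frac{9}{(1-2\beta)(2-\beta)}-\frac{\nu}{20}\le\gamma^*\le\frac{9}{(1-2\beta)(2-\beta)} .
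\end{equation}
In particular $\gamma^*>4.4$. The main result is the following.

\begin{thm}\label{main}
Let $\gamma>0$ and $0\le\nu\le1$. In (i)--(iii) let $0<\beta<1/2$.
\begin{enumerate}[(i)]
\item There is a $d^*\in(0,\infty]$ such that \eqref{ode} has an even simple pulse for every $d<d^*$ and no simple pulse for $d>d^*$. Moreover $\sqrt{d^*}\ge(1-2\beta)^2/4000$.
\item $d^*=\infty$ if and only if $\gamma>\gamma^*$. If $\gamma\le\gamma^*$, there is no standing pulse of any kind for large $d$; when $\gamma\le3$ there is none for $d>1/16$.
\item If $\gamma<\gamma^*$, there is an even simple pulse for $d=d^*$, and there are at least two for every $d<d^*$.
\item If $1/2\le\beta\le2$, there is no standing pulse for any $d>0$.
\end{enumerate}
\end{thm}

For $\nu=0$ the existence statement in (ii) overlaps with the results for large $\gamma$ cited above. Two questions are left open. We do not decide whether a simple pulse exists at $d=d^*$ when $\gamma=\gamma^*$, nor whether pulses that are not simple survive for some $d>d^*$.

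The next theorem extends the qualitative features of the minimizer of Choi and Lee. The second variation of their functional at a pulse is
\begin{equation}\label{second}
J''(\phi)=\int_\R\big\{d\phi'^2-f'(u)\phi^2+\phi\,\mathcal L^{-1}\phi\big\}\,dx,\qquad \mathcal L=-\partial_x^2+g'(v).
\end{equation}

\begin{thm}\label{qual}
Let $0<\beta<1/2$.
\begin{enumerate}[(i)]
\item If $\gamma<\gamma^*$ and $d\le d^*$, there is an even simple pulse with $J''\ge0$ on $H^1(\R)$. For $\tau<\gamma^2$ the linearization of \eqref{pde} about it has no spectrum in $\{\operatorname{Re}\lambda\ge0\}$ other than $\lambda=0$.
\item If $2\sqrt d+\gamma d\le\beta$, each pulse constructed here has the following shape. There are $0<x_1<x_2$ such that $u>\beta$ on $[0,x_1)$, $u(x_1)=\beta$, $u'<0$ on $[x_1,x_2]$ and $u(x_2)=0$. On $(x_2,\infty)$, $u$ is negative and has exactly one critical point. Finally $v>0$ and $v'<0$ on $(0,\infty)$.
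\end{enumerate}
\end{thm}

The paper is arranged as follows. Section~\ref{sV} describes the set $\{V=0\}$, and Section~\ref{sN} proves the nonexistence results for arbitrary pulses. In Section~\ref{sT} we parametrize the part of the unstable manifold that carries simple pulses. Section~\ref{sM} contains the main step, which shows that its orbits are ordered. Pulses are constructed in Section~\ref{sE}, and Section~\ref{sD} shows that they persist when $d$ decreases. Section~\ref{sS} deals with the second pulse and with Theorem~\ref{qual}. Shooting toward the set $\{V=0\}$ in an indefinite Hamiltonian system is an idea of \citet{HT} and \citet{AT}. In Section~\ref{sS} we read a Morse index from the winding of a shooting curve, as \citet{FR} did for scalar equations.

\section{The zero set of the potential}\label{sV}

Put $\ep=\sqrt d$, $E=\frac d2u'^2$ and $K=\frac12v'^2$. Solutions of \eqref{ode} are real analytic, and they are even about any point where $u'=v'=0$. A solution that tends to zero as $x\to-\infty$ satisfies
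\begin{equation}\label{energy}
E-K=V(u,v),
\end{equation}
and only such solutions occur below. We often use $v'''=g'(v)v'-u'$.

In this section $0<\beta<1/2$. Let $c=(1+\beta)/3$, let $\beta_1<1<\beta_2$ be the positive zeros of $F$, and set
\[
p(u)=2F(u)+uf(u)=\tfrac12u^3(2c-u).
\]
Thus $F(u)/u^2$ decreases on $(0,2c)$. Note also that $f\le4/27$ on $[0,\infty)$.

For $u\ne0$ outside $(\beta_1,\beta_2)$ we have $W(u)>0$. Hence
\[
\gamma^*=\min_{\beta_1<u<\beta_2}\ \max_{v>0}\Big\{\frac{2(F(u)+uv)}{v^2}-\frac{\nu v^2}2\Big\}.
\]
It follows that $W>0$ on $\R\setminus\{0\}$ if $\gamma<\gamma^*$, that $W\ge0$ has a positive zero if $\gamma=\gamma^*$, and that $W$ changes sign if $\gamma>\gamma^*$. For $\nu=0$ the maximum is attained at $v=-2F(u)/u\le8/27$, and the minimum at $u=2c$. Using the same $v$ for general $\nu$ gives \eqref{gstar}.

Follow the curve $V=0$ from $(\beta_1,0)$ for as long as $v<f(u)$ and $g(v)<u$. This gives an arc
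\[
\CC:\quad v=\Phi(u),\quad \beta_1\le u\le u_e,\qquad \Phi'=\frac{f(u)-v}{u-g(v)}>0\quad(u<u_e).
\]
At its endpoint $(u_e,v_e)$ at least one of the two inequalities becomes an equality. Clearly $u_e\le1$ and $v_e\le4/27$. With $\rho=\Phi^{-1}$, define
\[
R=\{0<v\le v_e,\ 0\le u\le\rho(v)\},\qquad L=\{v\ge0,\ u>0,\ u\ge g(v),\ V\le0\}.
\]

\begin{lem}\label{geom}
\begin{enumerate}[(i)]
\item $V>0$ at the points of $R\setminus\CC$ where $u\ge g(v)$.
\item For $0<v\le v_e$, $V(\cdot,v)$ has exactly one zero $\ell(v)$ in $(0,\rho(v))$, and $\ell(v)<2c$. On $T=\{(u,v)\in R:u\le\ell(v)\}$ we have $V\le0$ and $f(u)<v$. On $R\setminus T$ we have $V\ge0$.
\item $f(u_e)=v_e$ if and only if $\gamma\le\gamma^*$, and $g(v_e)=u_e$ if and only if $\gamma\ge\gamma^*$.
\item If $\gamma\le\gamma^*$, then $\Phi$ extends to $[\beta_1,\beta_2]$ so that $L=\{0\le v\le\Phi(u)\}$, and $\max\Phi=v_e>(1-2\beta)/12$. The number $\bar s=\sup_{\CC}\Phi'$ is finite, and $\bar s\le1/4$ if $\gamma\le3$.
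\item If $\gamma<\gamma^*$, then $u>g(v)$ on $L$, and $\Phi''<0$ on $[u_e,\beta_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At such a point $V(u,\cdot)$ is strictly increasing on $[0,v]$. Either $V(u,0)\ge0$, or $V(u,\Phi(u))=0$ with $\Phi(u)<v$.

(ii) Let $r_1\le r_2$ be the positive roots of $f=v$. Then $r_1\le\rho(v)\le r_2$, and $r_1<2c$ because $f'(2c)<0$. We claim that $r_1<\rho(v)$. Only the case $v=v_e=f(u_e)$ needs proof. If $g(v_e)<u_e$, then $V(\cdot,v_e)>0$ just to the left of $u_e$ by (i), so it is not increasing on $[0,u_e]$. If $g(v_e)=u_e$, then $p(u_e)=2G(v_e)-v_eg(v_e)\le0$, so $u_e\ge2c$. The claim follows. Hence $V(\cdot,v)$ increases from $-G(v)$ on $[0,r_1]$ and decreases to $0$ on $[r_1,\rho(v)]$. This gives (ii), with $\ell(v)<r_1$.

(iii) If $f(u_e)=v_e$, then $u_e=r_2>r_1$. So $f'(u_e)<0$, and $V(u,v_e)>0$ for $u>\ell(v_e)$, $u\ne u_e$. Together with (i), this shows that $W>0$ on $(0,\infty)\setminus\{u_e\}$. Moreover $W(u_e)\ge0$, with equality exactly when $g(v_e)=u_e$. If instead $f(u_e)>v_e$, then $g(v_e)=u_e$ and $W(u_e)=0>W'(u_e)$.

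(iv) Since $W\ge0$, the function $V(u,\cdot)$ has exactly one zero $\Phi(u)$ in $[0,g^{-1}(u)]$ for $\beta_1\le u\le\beta_2$. For $u>u_e$ we have $V(u,v_e)>0$, so $\Phi(u)<v_e$. Also $0=V(1,\Phi(1))<F(1)+\Phi(1)$, and $F(1)=-(1-2\beta)/12$. The finiteness of $\bar s$ is clear if $\gamma<\gamma^*$. If $\gamma=\gamma^*$, then $(u_e,v_e)$ is a nondegenerate saddle of $V$ with $V_{vv}<0$, so $\Phi$ is $C^1$ up to $u_e$. If $\gamma\le3$, then $f(u)\le u/4$ and $g(v)\le4v$ on $\CC$, whence $\Phi'\le1/4$.

(v) The first statement follows from $W>0$. For $u>u_e$ we have $V(u_e,\Phi(u))<0=V(u,\Phi(u))$, and $V$ is convex in $u$ on $[u_e,\infty)$. So $V_u>0$ and $\Phi'<0$ there. Differentiating $(u-g)\Phi'=f-\Phi$ twice gives
\begin{equation}\label{curv}
(u-g)\Phi''=f'-2\Phi'+g'\Phi'^2,\qquad \big((u-g)^3\Phi''\big)'=(u-g)^2\big(f''+g''\Phi'^3\big).
\end{equation}
The first expression is negative at $u_e$, and the second is negative for $u\ge u_e$.
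\end{proof}

The curve $u=\ell(v)$ has slope $s_+=1/\ell'(v)=(v-f(\ell))/(g(v)-\ell)$. The next lemma collects the inequalities on which Section~\ref{sM} depends.

\begin{lem}\label{alg}
Let $0<v\le v_e$, $\ell=\ell(v)$ and $\hat g=2G(v)/v$.
\begin{enumerate}[(i)]
\item $\ell<\hat g\le g(v)$ and $0<s_+<v/\ell$. In particular $v/\ell(v)$ is decreasing.
\item If $\ell\ge3c/2$, then $s_+\le f'(\ell)$.
\item $\Xi(u,v):=p(u)+uv-\hat gf(u)\ge0$ for $0\le u\le\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=v-f(\ell)>0$. The equation $V(\ell,v)=0$ reads $(\hat g-\ell)v=p(\ell)+\ell D$. Therefore $\hat g>\ell$ and
\[
s_+\le\frac{D}{\hat g-\ell}=\frac{Dv}{p(\ell)+\ell D}<\frac v\ell ,
\]
which proves (i).

In (ii), $f$ is concave on $[\ell,r_1]$ and $f'(\ell)>0$, so $D\le f'(\ell)(2c-\ell)$. Hence
\[
v-\ell f'(\ell)\le f(\ell)+2(c-\ell)f'(\ell)=\tfrac12\ell^3-\tfrac32\ell(3\ell-4c)(2c-\ell)-\beta(2c-\ell)\le\tfrac12\ell^3 .
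\]
Multiplying by $D$ gives $Dv\le f'(\ell)(\ell D+p(\ell))$, and (ii) follows.

Since $\ell<\hat g\le\rho(v)$, we have $V(\hat g,v)=F(\hat g)+\hat gv/2\ge0$, and so $p(\hat g)\ge\hat g(f(\hat g)-v)$. If $\hat g>2c$, the left side is negative, while the right side is not because $r_1<\hat g\le r_2$. Thus $\hat g\le2c$. Using $v\ge-2F(\hat g)/\hat g$ and then $c\ge\hat g/2$, we obtain
\[
\Xi\ge u(\hat g-u)\Big\{c(2\hat g-u)-\tfrac12(\hat g^2+\hat gu-u^2)\Big\}\ge\tfrac12u(\hat g-u)^3\ge0 .\qedhere
\]
\end{proof}

\section{Nonexistence of pulses}\label{sN}

Suppose that $u$ has stopped increasing by the time $v$ reaches a maximum. The first lemma shows that the orbit must then have met $\CC$.

\begin{lem}\label{contact}
Let $\beta\le2$, and assume $\gamma\le\gamma^*$ if $\beta<1/2$. Suppose a solution satisfies \eqref{energy} and
\[
v>0,\ v'>0\ \text{ on }(x_1,x_c),\qquad v''(x_1)\ge0,\qquad v'(x_c)=0,\qquad u'(x_c)\le0 .
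\]
Then $\beta<1/2$, the orbit meets $\CC$ at some point of $(x_1,x_c]$, and $\ep\le\bar s$.
\end{lem}

\begin{proof}
By analyticity $v''<0$ on a maximal interval $(x_g,x_c)\subset(x_1,x_c)$. At $x_g$ we have $u=g(v)$ and $u'\ge g'(v)v'>0$. Hence $u'$ has a first zero in $(x_g,x_c]$. There $v>0$, $u\ge g(v)$ and $V\le0$. This is impossible if $1/2\le\beta\le2$, since then $F\ge0$. So $\beta<1/2$ and the point lies in $L$.

It follows that the orbit meets $\CC$ for a first time $x_2>x_g$. Just before $x_2$ we have $V>0$, so $\ep u'>v'$. At $x_2$ we have $\ep u'=v'$. If $u'(x_2)>0$, then $(v-\Phi(u))'\le0$ gives $\ep\le\Phi'$. If $u'(x_2)=0$, the point is not an equilibrium, so $u>g(v)$. In this case $(\ep u'-v')'\le0$ gives $f(u)-v\ge\ep(u-g(v))$, which is again $\ep\le\Phi'$.
\end{proof}

\begin{lem}\label{none}
There is no standing pulse if $1/2\le\beta\le2$, or if $\beta<1/2$, $\gamma\le\gamma^*$ and $\ep>\bar s$.
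\end{lem}

\begin{proof}
Let $(u,v)$ be a pulse. We have $\max v>0$. Otherwise $u\le g(v)<0$ at the minimum of $v$, and then $v\ge f(u)>0$ at the minimum of $u$. After a reflection we may assume $u'\ge0$ at a maximum point $x_c$ of $v$. We follow the solution to the right of $x_c$.

First, $v$ reaches $0$ before $v''$ vanishes, for otherwise the reflected solution would contradict Lemma~\ref{contact}. At this zero of $v$ we have $u>0$ and $v'<0$. Since $v''<0$ while $u>0\ge v$, the function $u$ vanishes later, at a point where $v<0$, $v'<0$ and $u'\le0$. Since $u''<0$ while $u\le0$ and $v<0$, the function $v$ then returns to $0$, with $u<0$ and $v'\ge0$. Since $v''>0$ while $u<0\le v$, we arrive at a zero of $u$ where $v>0$, $v'>0$ and $v''>0$.

By Lemma~\ref{contact}, $u'>0$ at the next zero of $v'$. There $v''<0$, because $v''=0$ would give $v'''<0$ and hence $v'<0$ just before. So we are at a positive local maximum of $v$ with $u'>0$, and the argument repeats. It produces zeros of $u$ tending to infinity at which $vv'>0$. But for large $x$,
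\[
(duu'+vv')'=du'^2+v'^2-uf(u)+vg(v)\ge0 ,
\]
so $duu'+vv'\le0$ there. This is a contradiction.
\end{proof}

This proves Theorem~\ref{main}(iv) and the nonexistence statements in (ii). From now on $0<\beta<1/2$. We put $\sigma=\gamma\ep$ and assume
\begin{equation}\label{standing}
3\ep<1+\sigma .
\end{equation}
Nothing is lost, because \eqref{standing} can fail only if $\gamma<3$ and $\ep>1/3$, and then there is no pulse. The condition is preserved when $d$ decreases.

\section{Estimates for the tail}\label{sT}

A \emph{tail} is a solution of \eqref{ode} on an interval $(-\infty,x_1]$ that tends to zero at $-\infty$. It is \emph{regular} if, from left to right, the zeros of $v',v,u',u$ are simple and distinct and occur in this cyclic order. It is \emph{admissible} if
\begin{equation}\label{adm}
|v|\le\frac16,\qquad 2(1+\beta)u-\beta\le\frac{0.95\,\ep}{1+\sigma}
\end{equation}
throughout. Note that $f'(u)\le2(1+\beta)u-\beta$. We show that the two notions agree for the tails we need, starting with a linear estimate.

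\begin{lem}\label{linear}
Let $\alpha$ and $\Gamma$ be bounded and continuous on $(-\infty,x_1]$, with $\alpha\le0.95\ep/(1+\sigma)$ and $\gamma\le\Gamma\le\gamma+1/12$. Let $(\phi,\psi)$ tend to zero at $-\infty$ and solve
\[
d\phi''=\psi-\alpha\phi,\qquad\psi''=\Gamma\psi-\phi .
\]
Then $\zeta=(\phi,\phi',\psi,\psi')$ satisfies
\[
|\zeta(x)|^2+\int_{-\infty}^x|\zeta|^2\le C\,(d\phi\phi'+\psi\psi')(x),
\]
where $C$ depends only on the parameters and on $\sup|\alpha|$. In particular $|\zeta|\le C(|\phi|+|\psi|)$, and $\zeta$ decays at a uniform exponential rate.
\end{lem}

\begin{proof}
Let $B=d\phi\phi'+\psi\psi'$, so that $B'=d\phi'^2+\psi'^2+\Gamma\psi^2-\alpha\phi^2$. Put $\mu=0.97\ep/(1+\sigma)$ and $n=\phi+\psi'/\sqrt\ep$. By \eqref{standing}, $\mu(1/\ep+\Gamma)\le0.97\cdot\frac{37}{36}<1$. Hence
\begin{align*}
(\mu\sqrt\ep\,n^2)'&=2\mu n(\sqrt\ep\,\phi'+\Gamma\psi-\phi)\le d\phi'^2+\Gamma\psi^2+\mu(n^2-2n\phi)\\
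&\le d\phi'^2+\Gamma\psi^2+\psi'^2-\mu\phi^2=B'-(\mu-\alpha)\phi^2 .
\end{align*}
Integration gives $\int_{-\infty}^x\phi^2\le CB(x)$. The formula for $B'$ then bounds $\int_{-\infty}^x|\zeta|^2$. Finally $(|\zeta|^2)'\le C|\zeta|^2$.
\end{proof}

The lemma applies to an admissible tail, to the difference of two admissible tails, and to the variational equation
\begin{equation}\label{var}
d\phi''=\psi-f'(u)\phi,\qquad\psi''=g'(v)\psi-\phi
\end{equation}
along an admissible tail. The solutions of \eqref{var} that decay at $-\infty$ form a two-dimensional space, which contains $(u',v')$. For such a solution define
\begin{equation}\label{h}
h=d(u'\phi'-u''\phi)=v'\psi'-v''\psi,\qquad h'=u'\psi-v'\phi .
\end{equation}
The two expressions for $h$ agree because they have the same derivative and vanish at $-\infty$.

\begin{lem}\label{plane}
At each point of a nonzero admissible tail, the decaying solutions of \eqref{var} are given by
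\begin{equation}\label{PQ}
d\phi'=P_u\phi+P_v\psi,\qquad\psi'=Q_u\phi+Q_v\psi,
\end{equation}
with coefficients $P_u,P_v,Q_v>0$ and $Q_u=-P_v$. The tail is regular.
\end{lem}

\begin{proof}
By Lemma~\ref{linear}, a decaying solution is determined by $(\phi,\psi)$ at any one point, and $P_u,Q_v>0$. If $(\phi,\psi)$ is independent of $(u',v')$, then $h'$ never vanishes, so $h/h'>0$. Inserting \eqref{PQ} in \eqref{h} gives $h=P_vh'=-Q_uh'$. This proves the first statement.

Apply \eqref{PQ} to $(u',v')$. We find $u''v'>0$ at zeros of $u'$ and $v''u'<0$ at zeros of $v'$. Thus the critical points are nondegenerate and occur in the cyclic order
\[
\text{maximum of }v,\quad\text{maximum of }u,\quad\text{minimum of }v,\quad\text{minimum of }u .
\]
Lemma~\ref{linear} also gives $duu'+vv'>0$. Hence $u>0$, $v<0$, $u<0$, $v>0$ at these four kinds of points, respectively. Both functions are monotone between consecutive critical points and tend to zero at $-\infty$. Therefore $v>0$, $u>0$, $v<0$, $u<0$ at the same points, respectively, and the tail is regular.
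\end{proof}

The converse says that the earlier humps of an oscillating tail are small.

\begin{lem}\label{small}
Suppose a regular tail ends at a point $x_1$ where $u=0$, $u'>0$, $v'>0$ and $0<v\le1/6$. Then for $x<x_1$,
\[
|v|<v(x_1),\qquad 2(1+\beta)u-\beta\le\frac{0.93\,\ep}{1+\sigma}.
\]
If $2\ep+\gamma d\le\beta$, then $v$ has no zero.
\end{lem}

\begin{proof}
Moving left from $x_1$ we meet zeros $t_1>t_2>\dots>t_8$ of $u',v,v',u,u',v,v',u$, as far as these exist. Because the tail tends to zero, a zero of $u$ or $v$ is never the last one met. It suffices to prove the bounds to the right of $t_8$, since the argument can be repeated there. If $t_2$ does not exist, there is nothing to prove.

At $t_1$ we have $f(u)\le v\le1/6$. So $|u|\le0.4$ on the last negative hump, and $F(u)<u^2$ there. We now measure $u$, $v$ and $x$ in the units $\ep/(1+\beta)$, $\ep^2/(1+\beta)$ and $\sqrt\ep$, keeping the same letters. Then \eqref{ode} and \eqref{energy} hold with $d=1$ and
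\[
f(u)=-bu+u^2-eu^3,\qquad g(v)/v\ge\sigma,\qquad b=\frac\beta\ep,\quad e=\frac{\ep}{(1+\beta)^2}.
\]
Write $U=-u$ and $Y=-v$. On the last negative hump $eU\le0.4$, so $F(u)\le bU^2/2+0.434\,U^3$.

\emph{Step 1.} On $[t_1,x_1)$ we have $v\ge f(u)$, so $V\le F+uf<0$ and $v'>u'$. Hence $v(x_1)>U(t_1)$.

Let $t^*$ be the first zero of $U'+Y'$ after $t_3$, and put $Z=(U+Y)(t^*)$. On $[t_3,t_2]$ we have $U\ge g(Y)$ and so $V>0$. Thus $t^*\in(t_2,t_1)$ and
\[
Y(t_3)<Z<U(t_1)<v(x_1).
\]
At $t^*$ we have $F(u)=Uv+G(v)$ and $0<v=U-Z<U$. In the original units $Uv<F(u)<U^2$, so the quartic term of $G(v)$ is at most that of $F(u)$. With $A=1+\sigma/2$ it follows that $bU/2+U^2/3\le A(U-Z)$. Therefore $A>b/2$ and $AZ\le\frac34(A-b/2)^2$, so that
\begin{equation}\label{Z}
0<Z\le\tfrac38(2+\sigma-b).
\end{equation}
In particular $b<2+\sigma$, which proves the last statement of the lemma. If $t_4$ does not exist, the proof is complete.

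\emph{Step 2.} Let $Y_0=Y(t_4)$ and $q=Y'(t_4)$. Since $V<0$ at $t_4$ and $V>0$ at $t_3$, there is a first zero $t_*$ of $V$ between them. Denote the values there by $U_*,Y_*$. On $(t_4,t_*)$ we have $Y'>U'$ and $U<g(Y)$. Hence $U_*\le Y_*-Y_0$ and $Y'(t_*)\ge q$. Consequently
\[
\frac{q^2}2\le\int_{t_*}^{t_3}(U-g(Y))Y'\le\big(U(t_3)-\sigma Y_*\big)\big(Y(t_3)-Y_*\big).
\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{Zlow}
(1+\sigma)Y_*+\sqrt2\,q\le(U+Y)(t_3)\le Z .
\end{equation}
With \eqref{Z} this gives $Y_0\le Y_*\le3/4$. The equation $V(t_*)=0$ now yields $\sigma Y_*^2/2\le U_*Y_*(1+b/2+0.434\,Y_*)$, and so
\begin{equation}\label{entry}
\sigma Y_*\le(Y_*-Y_0)\big(\tfrac83+b\big).
\end{equation}
Hence $\sigma<8/3+b$, and \eqref{Z} and \eqref{Zlow} give $q<5/4$.

\emph{Step 3.} We claim that $V<0$ on $[t_5,t_4]$. It is negative at $t_5$. At a first zero we would have $u'=v'<0$ and $V'\ge0$. This gives $f(u)\ge u+v$, while $V=0$ gives $F(u)/u\ge-v$. Adding,
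\[
-\tfrac b2+\tfrac23u-\tfrac34eu^2\ge1 .
\]
So $u\ge\frac32+\frac34b$ and $eu<8/9$ at this point. From there to $t_4$ we have $F\le bu^2/2$, hence $|u'|\le Y'+\sqrt b\,u$. We also have $u\le Y''$. Integration gives
\[
\tfrac32+\tfrac34b\le Y_0+\sqrt b\,q\le\tfrac34+\tfrac54\sqrt b,
\]
which is false. This proves the claim.

Let $a=u(t_5)$. On $[t_5,t_4]$ we now have $Y'\ge|u'|$ and $Y''\ge u+\sigma Y$. Therefore
\begin{equation}\label{descent}
Y_0\ge a,\qquad q^2\ge(1+\sigma)a^2 .
\end{equation}

\emph{Step 4.} The bound on $u$ states that $\kappa=2a-b$ satisfies $\kappa(1+\sigma)\le0.93$. We may assume $\kappa>0$. By \eqref{entry} and \eqref{descent},
\[
\kappa\le2Y_*\Big(1-\frac{\sigma}{8/3+b}\Big)-b\le2Y_*\Big(1-\frac{3\sigma}8\Big)+\Big(\frac34Y_*-1\Big)b\le2Y_*\Big(1-\frac{3\sigma}8\Big).
\]
So $\sigma<8/3$. Combining this with $\kappa\le2a$ and \eqref{Z}, \eqref{Zlow}, \eqref{descent}, we get
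\[
\kappa(1+\sigma)j(\sigma)\le1.5+0.75\sigma,\qquad j(\sigma)=\frac1{1-3\sigma/8}+\sqrt{\frac2{1+\sigma}} .
\]
The convex function $j$ lies above its tangent $1.89+0.71\sigma$ at $\sigma=1$. Since $1.5+0.75\sigma\le0.93(1.89+0.71\sigma)$ for $\sigma\le8/3$, the bound on $u$ follows.

It remains to bound $v(t_7)$. The function $u+v$ increases from $t_7$ to the first zero of $u'+v'$, which precedes $t_5$. At this zero $V=0$ and $u\ge g(v)$. So either $v\le0$ or $uv/2\le-F(u)\le u^3/3$ there. Hence $v(t_7)\le a+\frac23a^2\le\frac32a$. By \eqref{Zlow} and \eqref{descent} this is less than $Z$, and $Z<v(x_1)$.
\end{proof}

\begin{lem}\label{graph}
There is a $\delta\in(0,\beta/3)$ with the following property. Each point of $[0,\delta]\times[0,v_e]$ is the value at $x=0$ of exactly one admissible tail on $(-\infty,0]$. This tail depends smoothly on the point and, locally, on $d$. The functions $P=du'(0)$ and $Q=v'(0)$ of the point have as partial derivatives the coefficients in \eqref{PQ}.
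\end{lem}

\begin{proof}
Along an admissible tail $du^2+v^2$ increases, so the constants in Lemma~\ref{linear} are locally uniform. The lemma gives uniqueness, Lipschitz dependence and uniform decay. The tails that satisfy \eqref{adm} strictly form an open part of the unstable manifold. By Lemma~\ref{linear} this part projects diffeomorphically onto an open set $O\ni(0,0)$ of the $(u,v)$-plane.

It suffices to show that $\{0\}\times[0,v_e]\subset O$. Otherwise let $(0,\theta_1)$ be the first point of this segment outside $O$. As $\theta\uparrow\theta_1$, the tails through $(0,\theta)$ converge to an admissible tail. It is regular by Lemma~\ref{plane}, and it has $u'(0),v'(0)>0$ because $P_v,Q_v>0$. By Lemma~\ref{small} it satisfies \eqref{adm} strictly, which is a contradiction.
\end{proof}

We take $\delta$ so small that $Q(\delta,v_e)>0$. For $0\le\theta\le v_e$, let $z_\theta=(u,v)$ be the admissible tail with $z_\theta(0)=(\delta,\theta)$, continued to $x>0$. Then $u'(0)>0$. Since $Q(\delta,0)<0$, there is a $\theta_0\in(0,v_e)$ such that $v'(0)$ has the sign of $\theta-\theta_0$. For $\theta=\theta_0$, \eqref{PQ} gives $v''(0)<0$.

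For $\theta>\theta_0$, let $x_0\ge-\infty$ be the last zero of $u$ on $(-\infty,0)$. By regularity $u,v,u',v'>0$ on $(x_0,0]$.

\begin{lem}\label{x0}
If $\gamma d<\beta+2\ep$, then $x_0>-\infty$.
\end{lem}

\begin{proof}
Suppose not, and let $m=vu'-uv'$. Then
\[
m'=\frac{v^2}d+u^2-\Big(\frac{f(u)}{du}+\frac{g(v)}v\Big)uv .
\]
The bracket tends to $\gamma-\beta/d<2/\ep$, so $m'\ge c_0v^2$ near $-\infty$ for some $c_0>0$. Also $K'=(g(v)-u)v'\le G(v)'$, so $v'\le Cv$. Thus $m\ge c_0\int_{-\infty}^xv^2\ge c_1v^2$ with $c_1>0$. This means $(u/v)'\ge c_1$ near $-\infty$, which is incompatible with $u/v>0$.
\end{proof}

\section{Monotonicity lemma}\label{sM}

From now on $(\phi,\psi)=\partial_\theta z_\theta$, and $h$ is given by \eqref{h}. Since $h'(0)=u'(0)>0$, the proof of Lemma~\ref{plane} shows that $h,h'>0$ on $(-\infty,0]$. Where $u'>0$, the quotient $h'/u'$ is the derivative of $v$ with respect to $\theta$ at fixed $u$. So $h'>0$ means that the orbits are ordered in the $(u,v)$-plane. We show that the order persists up to $\CC$.

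\begin{lem}\label{mono}
Suppose that $v'>0$ on $[0,x_1)$, that $z_\theta\in R$ on $[0,x_1]$, and that $z_\theta(x_1)\in\CC$. Then $u'>0$ and $h'>0$ on $[0,x_1)$, and $h(x_1)>0$. If $v'(x_1)>0$, then also $h'(x_1)>0$.
\end{lem}

\begin{proof}
At a first zero of $u'$ in $[0,x_1)$ we would have $V<0$. The point would lie in $T$, where $u''>0$, and this is impossible. So $u',v'>0$ on $(x_0,x_1)$. On this interval \eqref{h} gives
\begin{equation}\label{heq}
\Big(\frac{h'}{u'v'}\Big)'=\Big(\frac\psi{v'}-\frac\phi{u'}\Big)'=\frac{hV}{2EK}.
\end{equation}
Hence, as long as $V\ge0$, the positivity of $h$ and $h'$ is preserved and $h'/(u'v')$ does not decrease. If the orbit does not meet $T$ on $(x_0,x_1)$, we are done. Otherwise let $x_V$ be the last time in $T$. It suffices to prove that $h,h'>0$ on $(x_0,x_V]$.

Put $(u_1,v_1)=z_\theta(x_V)$, $k=v/u$ and $k_1=v_1/u_1$. Let $\hat\gamma=\hat g(v)/v=\gamma+\nu v^2/2$, with value $\hat\gamma_1$ at $x_V$. At $x_V$ we have $v'=\ep u'$ and $(u-\ell(v))'\ge0$. So by Lemma~\ref{alg}(i) and $V=0$,
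\begin{equation}\label{k1}
\ep\le s_+(v_1)<k_1,\qquad\hat\gamma_1k_1>1,\qquad\hat\gamma_1k_1^2-2k_1=\frac{2F(u_1)}{u_1^2}<\beta .
\end{equation}
The convex function $\gamma t^2-2t-\beta$ is negative at $t=0$ and $t=k_1$, hence at $t=\ep$. By Lemma~\ref{x0}, $x_0$ is finite. The following steps concern the interval $(x_0,x_V]$.

\emph{Step 1: $k\ge k_1$.} In $T$ we have $k\ge v/\ell(v)\ge k_1$. On an excursion outside $T$ we have $v'\le\ep u'$, so $v-k_1u$ decreases to its nonnegative value at the end of the excursion.

\emph{Step 2: $f(u)\le v$.} Otherwise consider the last point where $f(u)=v$. It lies outside $T$, and there
\[
f'(u)\le v'/u'\le\ep<k=f(u)/u .
\]
Since $f(u)/u-f'(u)=u(2u-3c)$, we get $u_1>u>3c/2$. By concavity $f'(u_1)<\ep\le s_+(v_1)$. This contradicts Lemma~\ref{alg}(ii).

\emph{Step 3: $\Sigma:=E+K-F(u)-G(v)>0$.} We have $\Sigma(x_0)=2E>0$ and $\Sigma'=vu'-uv'$, while \eqref{energy} gives
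\begin{equation}\label{EK}
2E=\Sigma+2F+uv,\qquad2K=\Sigma+2G-uv .
\end{equation}
It is enough to exclude a point where $\Sigma\ge0$ and $\Sigma'\le0$. At such a point $v'\ge ku'$, that is, $dK\ge k^2E$. As $k^2>d$, \eqref{EK} yields $d(2G-uv)\ge k^2(2F+uv)$, or
\[
k+\frac dk\le d\hat\gamma-\frac{2F(u)}{u^2}.
\]
The left side is at least $k_1+d/k_1$. Since $v\le v_1$ and $u\le u_1<2c$, the right side is at most its value $d\hat\gamma_1+2k_1-\hat\gamma_1k_1^2$ at $x_V$. Thus $(k_1^2-d)(\hat\gamma_1-1/k_1)\le0$, contrary to \eqref{k1}.

\emph{Step 4.} We compare $h$ with $v$. From \eqref{heq} and $du''=v-f(u)$,
\[
\Big(\frac{vh'-hv'}{u'v'}\Big)'=\frac{h\,(vE-fK)}{2EK}.
\]
By \eqref{energy} and \eqref{EK},
\[
vE-fK=vV+(v-f)K=\tfrac12\big\{(v-f)\Sigma+v\,\Xi\big\}.
\]
This is nonnegative outside $T$ by Step 2, and in $T$ by Step 3 and Lemma~\ref{alg}(iii). At $x_0$ we have $h=P_vh'$ and $v=du''=P_uu'+P_vv'>P_vv'$. So $vh'-hv'>0$ at $x_0$. It follows that $h/v$ increases on $[x_0,x_V]$, and therefore $h,h'>0$ there.
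\end{proof}

\section{Existence of a pulse}\label{sE}

Let $\Theta$ be the set of $\theta\in(\theta_0,v_e]$ such that $z_\theta$ meets $\CC$ at some $x_1>0$ with $v'>0$ on $[0,x_1)$. Let $H(\theta)$ be the value of $v$ at the first such point. Up to that point the orbit stays in $R$, with $u'>0$ as in Lemma~\ref{mono}.

If the hypotheses of Lemma~\ref{mono} hold and $v'(x_1)=0$, then $u'(x_1)=0$ by \eqref{energy}. So $z_\theta$ is a simple pulse, even about $x_1$. We call it a \emph{narrow pulse} of height $v(x_1)$. At its center $0<h=-du''\phi=-v''\psi$, so $u''v''\ne0$. Hence
\begin{equation}\label{narrow}
v<v_e,\quad u''<0,\quad v''<0,\quad\phi>0,\quad\psi>0\qquad\text{at the center of a narrow pulse.}
\end{equation}

The following compactness statement will be used repeatedly.

\begin{lem}\label{limit}
Let $(\theta_n,d_n)\to(\theta,d)$. Suppose the corresponding solutions satisfy, on intervals $[0,x_n]$,
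\[
v'\ge0,\qquad v\le\bar v,\qquad\delta\le u\le C,\qquad u'>0\ \text{ wherever }V>0 .
\]
Assume $\bar v\le v_e$, and $\bar v<v_e$ if $\gamma=\gamma^*$. Then a subsequence of $x_n$ has a finite limit $\bar x$, and $z_\theta$ has $v'>0$ on $[0,\bar x)$.
\end{lem}

\begin{proof}
If $x_n\to\infty$, then $z_\theta$ is bounded on $[0,\infty)$ and $v$ is monotone. Hence $v',v''\to0$, the function $u=g(v)-v''$ converges, and $z_\theta$ tends to an equilibrium with $V=0$ and $0<v\le\bar v$. Lemma~\ref{geom}(i) and (iii) exclude this.

Suppose $v'$ vanishes at a point of $(0,\bar x)$. There $v''=0$ and $v'''=-u'\ge0$. If $u'<0$, then $V>0$, which contradicts the hypothesis for large $n$. So $u'=v'''=0$. Since $v'\ge0$ on both sides, $v''''=-u''$ vanishes too. The solution is then constant, which is false. Finally $v'(0)=0$ would give $v''(0)<0$, so it cannot occur if $\bar x>0$.
\end{proof}

\begin{lem}\label{min}
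If $\Theta\ne\emptyset$, then $H$ attains its minimum, and every minimizer is a narrow pulse of height $\min H$.
\end{lem}

\begin{proof}
The minimum is attained by Lemma~\ref{limit} if $\inf H<v_e$, and trivially otherwise. Let $\theta$ be a minimizer, with first contact at $x_1$. If $v'(x_1)>0$, then $u',v'>0$ on $[0,x_1]$ and $h'(x_1)>0$. For slightly smaller $\theta$, the orbit therefore reaches the abscissa $u(x_1)$ strictly below $\CC$, with $u',v'>0$ on the way. It has met $\CC$ at a smaller height, which is a contradiction.
\end{proof}

\begin{lem}\label{large}
If $\gamma>\gamma^*$, then $\Theta\ne\emptyset$ for every $d>0$.
\end{lem}

\begin{proof}
Let $S$ be the set of $\theta\in[\theta_0,v_e]$ such that $v'$ has a first zero $x_M\ge0$ and the orbit stays in $\{v<v_e\}\cap R\setminus\CC$ on $[0,x_M]$. Then $u'>0$ on $[0,x_M)$. At $x_M$ we have $u\ge g(v)$, so $V>0$ and $u'>0$. As in Lemma~\ref{none}, this forces $v''(x_M)<0$. Hence $S$ is relatively open. It contains $\theta_0$ but not $v_e$.

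Let $\theta_1$ be the first value not in $S$. By Lemma~\ref{limit}, $z_{\theta_1}$ stays in $R$ up to a first zero $\bar x>0$ of $v'$, where $u\ge g(v)$. Since $\theta_1\notin S$, either the orbit meets $\CC$ or $v(\bar x)=v_e$. In the latter case $u(\bar x)\ge g(v_e)=u_e$, so again it meets $\CC$.
\end{proof}

\begin{lem}\label{smalld}
If $\gamma\le\gamma^*$ and $\ep\le(1-2\beta)^2/4000$, then $\Theta\ne\emptyset$.
\end{lem}

\begin{proof}
Let $v_0=(1-2\beta)/15$. Consider the admissible tail with $(u,v)(0)=(0,v_0)$, and put $q=v'(0)$ and $l=v_0/q$. On its last negative hump $u^2\le f(\min u)\le v_0$. So $|u|\le0.26$ and $f(u)\le|u|$ there. It follows that
\[
q^2=2E(0)+2G(v_0)\le0.52v_0+v_0<1/9 .
\]

By regularity and convexity, on $(-l,0)$ we have $u<0$, $v\ge v_0+qx>0$ and $v''\ge|u|$. Thus $\int_{-l}^0|u|\le q$. Multiply $v\le du''+|u|$ by $\sin(\pi|x|/l)$ and integrate by parts over $(-l,0)$. The boundary term has a favorable sign, and we obtain $ql^2/\pi\le(1+d\pi^2/l^2)q$. As $d\le1/10$, this gives $l\le2$, that is, $q\ge v_0/2$.

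In $R$ we have $|v''|\le1$. So for $0\le x\le v_0/4$, until the orbit meets $\CC$,
\[
v_0/4\le v'\le1,\qquad v\le\tfrac54v_0<v_e .
\]
While $u\le v_0/16$ we have $du''\ge v_0/2$, so $\ep u'$ reaches $v_0/4$ by the time $\ep/2$. It stays at or above this value, because $u''>0$ in $T$ and $\ep u'\ge v'$ outside $T$. Suppose the orbit has not met $\CC$ by the time $v_0/4$. Since $\ep\le v_0^2/17$, at that time
\[
u\ge\frac{v_0}{4\ep}\Big(\frac{v_0}4-\frac\ep2\Big)>1\ge u_e ,
\]
which is absurd. Our solution is admissible until $u=\delta$, so it is a translate of some $z_\theta$ with $\theta\in\Theta$.
\end{proof}

\section{On the threshold $d^*$}\label{sD}

For $\gamma>\gamma^*$, Lemmas~\ref{min} and \ref{large} prove Theorem~\ref{main} with $d^*=\infty$. In this section $\gamma\le\gamma^*$. We first check that our shooting family misses no simple pulse.

\begin{lem}\label{catch}
If a simple pulse exists, then $\Theta\ne\emptyset$.
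\end{lem}

\begin{proof}
After a reflection, $u'(x_c)\le0$. There is a point of $\bar I$ to the left of $x_c$ where $v''\ge0$. By Lemma~\ref{contact} the orbit meets $\CC$ at some $x_2\le x_c$ in $I$. Hence $v\le v_e$ on $\bar I\cap(-\infty,x_2]$. If $I$ has a finite left endpoint, Lemma~\ref{small} applies there. In either case the pulse is an admissible tail up to the first point of $I$ where $u=\delta$. By Lemma~\ref{graph} it is a translate of some $z_\theta$, and $\theta\in\Theta$.
\end{proof}

Put $\eta=\ep u+v$. At the center of a narrow pulse, $\eta'=0$ and $\eta''<0$ by \eqref{narrow}. So for nearby $(\theta,d)$ the function $\eta'$ has a unique nearby zero. There $V=0$, and we write
\[
u=a,\qquad v=\Phi(a),\qquad v'=-\ep u'=w .
\]
At the narrow pulse $\partial_\theta a=\phi>0$, so $(a,d)$ are local coordinates. If $w\ge0$, then $v'>0$ before this zero, because $v''<0$ near it. In that case $\theta\in\Theta$ and $H(\theta)\le\Phi(a)$.

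\begin{lem}\label{melnikov}
At a narrow pulse, $\partial_dw(a,d)<0$.
\end{lem}

\begin{proof}
Translate the solutions so that the zero of $\eta'$ is at $x=0$. Let a dot denote $\partial_d$ at fixed $a$. Then $\dot u(0)=\dot v(0)=0$ and $\dot v'(0)=-\ep\dot u'(0)=\dot w$. Differentiating \eqref{ode} and using \eqref{var}, we find
\[
\big\{d(\dot u'\phi-\dot u\phi')-(\dot v'\psi-\dot v\psi')\big\}'=-u''\phi .
\]
Since $u'(0)=0$, we also have $\int_{-\infty}^0h=-2d\int_{-\infty}^0u''\phi$. Therefore
\[
\dot w\,\big(\ep\phi(0)+\psi(0)\big)=-\frac1{2d}\int_{-\infty}^0h\,dx .
\]
The claim follows from Lemma~\ref{mono} and \eqref{narrow}.
\end{proof}

\begin{lem}\label{down}
If there is a narrow pulse for $d=d_0$, then there is one for every $d<d_0$.
\end{lem}

\begin{proof}
Let $H_0<v_e$ be its height. Let $\mathcal D$ be the set of $d\in(0,d_0]$ that admit a narrow pulse of height at most $H_0$. By Lemmas~\ref{limit} and \ref{min}, $\mathcal D$ is closed in $(0,d_0]$. If $d_1\in\mathcal D$, keep $a$ fixed and decrease $d$ slightly. By Lemma~\ref{melnikov}, $w$ becomes positive. We obtain an element of $\Theta$ with $H\le H_0$, and Lemma~\ref{min} shows that $d\in\mathcal D$. Hence $\mathcal D=(0,d_0]$.
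\end{proof}

Define $d^*$ as the supremum of those $d$ for which a simple pulse exists. Lemmas~\ref{none} and \ref{smalld} give $(1-2\beta)^2/4000\le\sqrt{d^*}\le\bar s$. By Lemmas~\ref{catch}, \ref{min} and \ref{down}, there is a narrow pulse for every $d<d^*$. If $\gamma<\gamma^*$, Lemma~\ref{limit} gives one for $d=d^*$ as well. Theorem~\ref{main} is now proved, except for the second pulse in (iii).

\section{A second pulse and its stability}\label{sS}

Assume $\gamma<\gamma^*$. We now follow the orbits beyond $\CC$. Let $\GG$ be the set of $\theta\in(\theta_0,v_e]$ such that $\eta'$ has a first positive zero $x(\theta)$, $v'>0$ on $[0,x(\theta))$, and $z_\theta(x(\theta))$ lies on the graph of $\Phi$ over $[\beta_1,\beta_2]$. As before, $a(\theta)$ and $w(\theta)\ge0$ are the values of $u$ and $v'$ at $x(\theta)$. Let $\GG_+=\{\theta\in\GG:w>0\}$. The elements of $\GG\setminus\GG_+$ are even simple pulses, and $\GG\subset\Theta$.

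For $\theta\in\GG$ we have $u'>0$ at every point of $[0,x(\theta))$ at which $z_\theta\notin L$. Indeed, where $V\ge0$ this follows from $\eta'>0$ and $\ep|u'|\ge v'$, and in $T$ it follows from $u''>0$. In particular $u>\delta$ on $(0,x(\theta)]$. So distinct values of $\theta$ give distinct points $(a,w)$.

\begin{lem}\label{section}
For $\theta\in\GG$ we have $\eta''(x(\theta))<0$. The set $\GG_+$ is open. The set $\GG$ is closed, also when $d$ varies.
\end{lem}

\begin{proof}
At $x(\theta)$ we have $v''<0$ and $0\ge\eta''=-(u-g)(\Phi'+\ep)/\ep$. If equality holds, then $\Phi'=-\ep$, so $u>u_e$ and $\Phi''<0$. By \eqref{curv},
\[
\eta'''=\frac wd(u-g)\Phi'',\qquad\text{and}\qquad\eta''''=\frac{v''}d(u-g)\Phi''\ \text{ if }w=0 .
\]
Whether $w>0$ or $w=0$, it follows that $\eta'<0$ just before $x(\theta)$. This is a contradiction. So $\eta''<0$, the zero $x(\theta)$ persists and varies smoothly, and $\GG_+$ is open.

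Take a convergent sequence in $\GG$. As $\eta$ is increasing, $u$ is bounded, and Lemma~\ref{limit} applies. The limit has $v'>0$ and $\eta'\ge0$ on $[0,\bar x)$, and $\eta'(\bar x)=0$ on the graph of $\Phi$. At an earlier first zero of $\eta'$ we would have $u'<0$ and $V=0$. That point would lie in $L$, hence on the graph of $\Phi$. Then $\eta''<0$ there, which contradicts $\eta'\ge0$.
\end{proof}

Let $d<d^*$, and take narrow pulses for a sequence $d_n\downarrow d$. By Lemma~\ref{limit} a subsequence converges to a narrow pulse. In the coordinates near it, $w(a_n,d_n)=0$, and so $w(a_n,d)>0$ by Lemma~\ref{melnikov}. Thus $\GG_+\ne\emptyset$. By Lemma~\ref{section}, the endpoints of a component of $\GG_+$ are two distinct even simple pulses. This completes the proof of Theorem~\ref{main}.

To study stability we use the determinant
\[
\Delta=u'\psi'-v''\phi .
\]
Since $W>0$ away from the origin, \eqref{energy} shows that $X=(u',v'')$ never vanishes. At a zero of $\Delta$ we may add a multiple of $(u',v')$ to $(\phi,\psi)$ so that $\phi=\psi'=0$. This changes neither $\Delta$ nor $h$. Then \eqref{h} gives $(d\phi',\psi)=t(-v'',u')$ for some $t\ne0$, and
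\begin{equation}\label{cross}
\Delta'=t\Big(g'(v)u'^2+\frac{v''^2}d\Big),\qquad h'=tu'^2 .
\end{equation}
So the zeros of $\Delta$ are simple. On $(-\infty,0]$ we have $\Delta=Q_vh'>0$. For a narrow pulse, Lemma~\ref{mono}, \eqref{cross} and \eqref{narrow} show that $\Delta>0$ up to and including the center.

\begin{lem}\label{stable}
For almost every $d<d^*$ there is a pulse in $\GG$ with $J''\ge0$.
\end{lem}

\begin{proof}
By Lemma~\ref{melnikov}, near each narrow pulse the set $\{w=0\}$ is a smooth graph of $d$ over $a$. By Sard's theorem, for almost every $d$ all narrow pulses have $\partial_aw\ne0$. Fix such a $d$, and let $\theta_-$ minimize $H$. Then $\partial_aw>0$ at $\theta_-$, since otherwise there would be an element of $\Theta$ of smaller height. So $\theta_-$ is the left endpoint of a component $(\theta_-,\theta_+)$ of $\GG_+$. The minimality of $H(\theta_-)$ also gives $a(\theta_+)>a(\theta_-)$. We show that $J''\ge0$ at $\theta_+$.

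\emph{Step 1.} The map $\theta\mapsto(a,w)$ on $[\theta_-,\theta_+]$ is a simple arc in $\{w\ge0\}$ with both ends on the axis. Its tangent $N=(a_\theta,w_\theta)$ never vanishes, because $\partial_\theta z_\theta$ is independent of $z_\theta'$. The polar angle of $N$ starts in $(0,\pi/2)$, and we claim that it ends in $[-\pi,0]$. This is the secant argument of \citet{Ho}. The angle of the secant is continuous on the triangle of ordered pairs of parameters. Secants issuing from the first endpoint have angles in $[0,\pi]$, and the last of them has angle $0$. Those arriving at the second endpoint therefore have angles in $[-\pi,0]$.

The vector $X$ at $x(\theta)$ always has a negative second component, and it is vertical at $\theta_\pm$. So the angle $\omega(\theta)$ from $X$ to $N$ starts in $(\pi/2,\pi)$ and ends in $[-\pi/2,\pi/2]$.

\emph{Step 2.} Define $\vartheta=\arg(\Delta'+i\Delta)$ continuously, with values in $(0,\pi)$ for $x\le0$. As $x$ increases, $\vartheta$ crosses multiples of $\pi$ only upward, so $\vartheta>0$. We compare $\omega$ with the value of $\vartheta$ at $x(\theta)$.

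Add a multiple of $(u',v')$ to $(\phi,\psi)$ so that it becomes the derivative along the section $\eta'=0$. At $x(\theta)$ we then have
\begin{equation}\label{gauge}
(\phi,\psi')=N,\qquad\ep\phi'+\psi'=0 .
\end{equation}
Hence $\Delta=\det(X,N)$, and $\sin\vartheta$ and $\sin\omega$ have the same sign. If both vanish, then $N=\kappa X$ for some $\kappa\ne0$. Subtracting $\kappa(u',v')$ gives $t=\ep\kappa\eta''/v''$ in \eqref{cross}. So $\Delta'$ has the sign of $\kappa$, and $\cos\vartheta=\cos\omega$.

It follows that $\vartheta-\omega$ is never an odd multiple of $\pi$. Since $\vartheta\in(0,\pi)$ at $\theta_-$, we have $|\vartheta-\omega|<\pi$ throughout. At $\theta_+$ this forces $\vartheta\in(0,\pi)$ and $\omega\in(0,\pi/2]$. In other words, for the pulse $\theta_+$,
\[
\Delta>0\ \text{ on }(-\infty,x(\theta_+)],\qquad a_\theta>0,\qquad w_\theta\le0 .
\]

\emph{Step 3.} Move the center of this pulse to $x=0$. For $y=(y_1,y_2)\in H^1(\R)^2$ let
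\[
\mathcal I(y)=\int_\R\Big\{dy_1'^2-f'(u)y_1^2+y_2^2+\frac{(y_1+y_2')^2}{g'(v)}\Big\}dx .
\]
Then $J''(y_1)=\mathcal I(y_1,(\mathcal L^{-1}y_1)')$, so it suffices to show that $\mathcal I\ge0$. The Euler-Lagrange system of $\mathcal I$ is \eqref{var}, with $y=(\phi,\psi')$ and momenta $(d\phi',\psi)$.

Since $\Delta\ne0$ on $(-\infty,0]$, the decaying solutions satisfy $(d\phi',\psi)^T=S(x)(\phi,\psi')^T$ there, where $S$ is a symmetric solution of the associated Riccati equation. By Legendre's completion of squares, for compactly supported $y$ the part of $\mathcal I$ over $(-\infty,0)$ is at least $y(0)^TS(0)y(0)$. By reflection the same holds over $(0,\infty)$, with $y_2(0)$ replaced by $-y_2(0)$. The solution $(u',v')$ gives $S_{22}(0)=0$ and $S_{12}(0)=du''/v''$. Hence $\mathcal I(y)\ge2S_{11}(0)y_1(0)^2$. Finally \eqref{gauge} gives
\[
S_{11}(0)\,a_\theta=-w_\theta\Big(\ep+\frac{du''}{v''}\Big)=-w_\theta\,\frac{\ep\eta''}{v''}\ge0 .\qedhere
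\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qual}]
(i) Approximate $d\le d^*$ by values to which Lemma~\ref{stable} applies. By Lemma~\ref{section} and the uniform decay of the tails, a subsequence of the pulses converges uniformly on $\R$ to a pulse in $\GG$. The inequality $J''\ge0$ passes to the limit.

The passage to spectral stability is known; see \citet{CH} and \citet{LXY}. We include it for completeness. The essential spectrum lies in the open left half-plane, because the symbol at the origin has negative trace and positive determinant. Let $(\phi,\psi)$ be an eigenfunction with $\operatorname{Re}\lambda\ge0$. Then $\phi=(\mathcal L+\tau\lambda)\psi$, so $\|\psi\|\le\|\phi\|/\gamma$ in $L^2$. Test the first equation with $\phi$. The imaginary part gives $(\|\phi\|^2-\tau\|\psi\|^2)\operatorname{Im}\lambda=0$, so $\lambda$ is real. We may then take $\phi$ real, and
\[
0=\lambda\|\phi\|^2+J''(\phi)-\big\langle(\mathcal L^{-1}-(\mathcal L+\tau\lambda)^{-1})\phi,\phi\big\rangle\ge\lambda\Big(1-\frac\tau{\gamma^2}\Big)\|\phi\|^2 .
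\]
Hence $\lambda=0$.

(ii) Each of our pulses is some $z_\theta$. By Lemma~\ref{x0} its last zero $x_0$ before the hump is finite, and by Lemma~\ref{small} $v$ has no zero to the left of $x_0$. By regularity, $u<0$ and $v'>0$ on $(-\infty,x_0)$, and $u$ has exactly one critical point there. From $x_0$ to the center, $v'>0$, and $u'>0$ whenever $u<\beta_1$. Since $\beta<\beta_1$, reflection gives the stated shape.
\end{proof}

\begin{remark}\label{CLsimple}\rm
The pulse of \citet{CL} has the shape in Theorem~\ref{qual}(ii), except that $v'<0$ is shown there only on $[x_2,\infty)$. It also satisfies $v\le1$. Their bound on $\gamma$ gives $V(\beta,v)>0$ for $0<v\le1$. Since $V=0$ at $x=0$ and $V_u\ge0$ for $v\ge4/27$, it follows that $v(0)<4/27$. Thus $g(v(0))<\beta$, and $v''<0$ on $[0,x_1]$. On $[x_1,x_2]$ the function $u$ decreases, so a zero of $v'$ would force $v'(x_2)\ge0$. Hence $v'<0$ on $(0,\infty)$, and their pulse is simple.
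\end{remark}

\end{document}
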